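# A short proof that Carlson's theorem fails on the boundary

Claude

*Autonomous unpublished manuscript*

**Abstract.** Saksman and Seip proved that a bounded Dirichlet series need not have a mean square on the imaginary axis, and that it can be a singular inner function while having arbitrarily small coefficient norm. We prove both statements from one explicit recursion for Dirichlet polynomials, using only textbook analysis in one variable. The same recursion gives boundary modulus one on any prescribed measurable set, with small averages off that set.

## 1. Introduction

Let $\mathscr H^\infty$ be the space of bounded analytic functions in $\mathbb C_+=\{\operatorname{Re}s>0\}$ that are represented in some half-plane by a Dirichlet series $f(s)=\sum_{n\ge1}a_nn^{-s}$. Put
$$\|f\|_\infty=\sup_{\mathbb C_+}|f|,\qquad \|f\|_2^2=\sum_{n\ge1}|a_n|^2,$$
and write $f(it)$ for the boundary values, which exist almost everywhere. The function $f$ is *singular inner* if it has no zeros in $\mathbb C_+$ and $|f(it)|=1$ almost everywhere.

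Carlson's theorem [6] says that, for $\sigma>0$, the mean value of $|f(\sigma+it)|^2$ is $\sum|a_n|^2n^{-2\sigma}$. Hedenmalm asked whether this remains true for $\sigma=0$. Saksman and Seip showed that it does not.

**Theorem 1** (Saksman–Seip [10, Theorem 1]).

(i) *There is $f\in\mathscr H^\infty$ for which $\displaystyle\lim_{T\to\infty}\frac1T\int_0^T|f(it)|^2\,dt$ does not exist.*

(ii) *For every $\varepsilon>0$ there is a singular inner function $g\in\mathscr H^\infty$ with $\|g\|_2\le\varepsilon$.*

### Previous work

The proof in [10] passes to the bidisc and covers the image of the imaginary axis by a thin open subset of $\mathbb T^2$. It then runs Rudin's construction [8] of pluriharmonic functions from singular measures. Rudin's theorem gives boundary values almost everywhere on $\mathbb T^2$, but the image of the axis is a null set. The construction must therefore be refined to control Poisson integrals on that set, first for radial and then for quasi-radial approach. Part (i) needs a further induction based on Weyl's equidistribution theorem.

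This is the only proof of Theorem 1 that I know of. Brevig, Kouroupis and Perfekt [5] use the same construction, and the later papers [2, 4] quote the result from [10]. As noted in [5], Besicovitch [3] had shown by different methods, in a slightly different setting, that the boundary mean can exceed the coefficient norm.

### What is new

The main contribution is the proof in Sections 2–4. It uses no polydisc, singular measures, maximal functions or equidistribution. Its tools are the Poisson formula, Fatou's theorem and the boundary uniqueness theorem in a half-plane [7, Chapters I–II], Hurwitz's theorem and, for part (i) only, Fejér's theorem.

The proof of (i) gives the following more general result at no extra cost.

**Theorem 2.** *Let $E\subset\mathbb R$ be measurable and let $0<\varepsilon<1$. There is a zero-free $f\in\mathscr H^\infty$ with $\|f\|_\infty\le1$ and $\|f\|_2\le\varepsilon$ such that $|f(it)|=1$ for almost every $t\in E$ and*
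$$\frac1{2T}\int_{[-T,T]\setminus E}|f(it)|\,dt\le\varepsilon\qquad\text{for all }T\ge1.$$

In Section 5, which is not needed for Theorem 1, we use this to answer a question raised in [5].

Two ideas are borrowed. Building an inner function as a bounded sum of orthogonal polynomials is Aleksandrov's method [1]; see also [9]. Making a trigonometric polynomial analytic by shifting its frequencies also underlies Rudin's construction. Here we take the orthogonality on the imaginary axis itself, so the null set causes no difficulty. We also make the corrections multiplicative, so no zeros appear.

## 2. The recursion

Let $\mathcal P$ be the set of finite sums $q(t)=\sum_r c_r r^{-it}$, where $t\in\mathbb R$ and $r$ runs over positive rationals. It is closed under sums, products and complex conjugation. Termwise integration gives
$$\|q\|_2^2:=\sum_r|c_r|^2=\lim_{T\to\infty}\frac1{2T}\int_{-T}^T|q(t)|^2\,dt. \tag{1}$$

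We also use the weight $w(t)=(\sin t/t)^2$. It is integrable and positive almost everywhere, and $\int_{\mathbb R} e^{i\lambda t}w(t)\,dt=0$ for $|\lambda|\ge2$. Since $\log 8>2$,
$$n^{-it}\ \text{ and }\ \ell^{-it}\ \text{ are orthogonal in }L^2(w\,dt)\ \text{ whenever }\ \ell\ge8n. \tag{2}$$

**Proposition.** *Let $0<a<1$, and let $q_1,q_2,\ldots\in\mathcal P$ satisfy $|q_k|\le1$. There is a zero-free $f\in\mathscr H^\infty$ with $\|f\|_\infty\le1$ such that*

(a) $\|f\|_2^2\le a^2+\sum_k\|q_k\|_2^2$;

(b) $|f(it)|\le a+\sum_k|q_k(t)|$ *for almost every $t$;*

(c) $|f(it)|=1$ *for almost every $t$ at which* $\liminf_k|q_k(t)|>0$.

*Proof.* **Construction.** Start with $f_1=a$. Given a Dirichlet polynomial $f_k(s)=\sum_{n\le N_k}a_nn^{-s}$, define
$$v_k(it)=\tfrac12\,m_k^{-it}\,q_k(t)\bigl(1-|f_k(it)|^2\bigr),\qquad f_{k+1}=f_k\,(1+v_k). \tag{3}$$
Here $m_k$ is $8N_k$ times a common denominator of the rationals occurring in $q_k(t)(1-|f_k(it)|^2)\in\mathcal P$. With this choice, $v_k(s)$ is a Dirichlet polynomial all of whose indices are at least $8N_k$. The same is then true of
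$$u_k:=f_{k+1}-f_k=f_kv_k.$$
Thus the $f_k$ are partial sums of a single Dirichlet series $\sum a_nn^{-s}$, made up of the disjoint blocks $a,u_1,u_2,\ldots$. By (2), these blocks, restricted to the imaginary axis, are pairwise orthogonal in $L^2(w\,dt)$.

**Bounds.** If $x=|f_k(it)|\le1$, then
$$|f_{k+1}(it)|\le x+\tfrac12x(1+x)(1-x)\le x+(1-x)=1.$$
By induction, $|f_k|\le1$ and $|v_k|\le\frac12$ on the axis. The Poisson formula extends both bounds to $\mathbb C_+$. In particular, (3) shows that no $f_k$ has a zero in $\mathbb C_+$. We also have
$$|u_k(it)|=\tfrac12|q_k(t)|\,|f_k(it)|\bigl(1-|f_k(it)|^2\bigr)\le|q_k(t)|. \tag{4}$$

**Convergence.** Orthogonality and the bound $|f_k|\le1$ give
$$\sum_k\int_{\mathbb R}|u_k(it)|^2w(t)\,dt\le\int_{\mathbb R}w(t)\,dt<\infty.$$
Hence $u_k(it)\to0$ almost everywhere, and $f_k(it)$ converges in $L^2(w\,dt)$ to a function $F(t)$. Fix a subsequence along which $f_k(it)\to F(t)$ almost everywhere. Then $|F|\le 1$ almost everywhere. Let $f$ be the Poisson integral of $F$.

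By dominated convergence in the Poisson formula, the subsequence tends to $f$ pointwise and boundedly in $\mathbb C_+$, and hence locally uniformly. So $f$ is analytic and $|f|\le1$. By Fatou's theorem, $f(it)=F(t)$ almost everywhere.

Applying (1) to $f_k(it)$ shows that $|a_n|\le1$ for all $n$. Thus $\sum a_nn^{-s}$ converges for $\operatorname{Re}s>1$, and its sum there is $f$. This proves that $f\in\mathscr H^\infty$. Since $a_1=a\ne0$, we have $f\not\equiv0$. Therefore $f$ is zero-free by Hurwitz's theorem, and $F\ne0$ almost everywhere by boundary uniqueness.

**The three properties.** We have $\|f\|_2^2=a^2+\sum_k\|u_k\|_2^2$, so (a) follows from (1) and (4). Summing (4) over $k$ gives (b). Finally, let $k\to\infty$ along the subsequence in the equality in (4). For almost every $t$ with $\liminf_k|q_k(t)|>0$ we obtain
$$|F(t)|\bigl(1-|F(t)|^2\bigr)=0.$$
Since $F\ne0$ almost everywhere, (c) follows. ∎

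## 3. Proof of Theorem 1(ii)

Fix a positive integer $M$, put $M_k=2^kM$, and take
$$q_k(t)=\frac1{M_k}\sum_{n=1}^{M_k}\Bigl(\frac n{M_k}\Bigr)^{-it}.$$
Then $q_k\in\mathcal P$, $|q_k|\le1$ and $\|q_k\|_2^2=1/M_k$. These are Riemann sums, so for every real $t$,
$$q_k(t)\longrightarrow\int_0^1x^{-it}\,dx=\frac1{1-it}\ne0.$$
The Proposition yields a singular inner function $g\in\mathscr H^\infty$ with $\|g\|_2^2\le a^2+1/M$. This is at most $\varepsilon^2$ when $a$ is small and $M$ is large. ∎

## 4. Proofs of Theorem 2 and Theorem 1(i)

For a measurable function $h$ on $\mathbb R$, write
$$[h]=\sup_{T\ge1}\frac1{2T}\int_{-T}^T|h(t)|\,dt.$$
By monotone convergence, this quantity is countably subadditive.

**Lemma.** *For every bounded measurable set $B\subset\mathbb R$ and every $\eta>0$, there is $q\in\mathcal P$ with $0\le q\le1$, $[q-\mathbf 1_B]\le\eta$ and $\|q\|_2^2\le\eta$.*

*Proof.* Choose $R\ge1$ with $B\subset(-R,R)$. Take a rational $r>1$ so close to $1$ that $L=2\pi/\log r$ satisfies $L\ge2R$ and $4R/L\le\eta/2$. Let $\varphi$ be the indicator function of $B+L\mathbb Z$.

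For $j\ne0$, the translate $B+jL$ lies at distance at least $|j|L/2$ from the origin. So at most $4T/L$ of these translates meet $[-T,T]$, and each has measure at most $2R$. Hence $[\varphi-\mathbf 1_B]\le4R/L\le\eta/2$.

The Fejér means of the $L$-periodic function $\varphi$ are linear combinations of the functions $e^{2\pi ijt/L}=r^{ijt}$, so they belong to $\mathcal P$. They take values in $[0,1]$ and converge to $\varphi$ in $L^1(0,L)$. Choose one, $q$, with $\int_0^L|q-\varphi|\le\eta/2$. For $T\ge1$, the interval $[-T,T]$ is covered by at most $2T/L+1\le2T$ periods, so $[q-\varphi]\le\eta/2$.

Thus $[q-\mathbf 1_B]\le\eta$. Since $q^2\le|q-\mathbf 1_B|$ outside the bounded set $B$, formula (1) gives $\|q\|_2^2\le\eta$. ∎

*Proof of Theorem 2.* Put $a=\varepsilon^2/2$ and $B_k=E\cap(-k,k)$. Let $q_k$ be given by the Lemma for $B_k$ and $\eta=2^{-k}a$, and let $f$ be given by the Proposition. By (a), $\|f\|_2^2\le a^2+a\le\varepsilon^2$.

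The function $h=\sum_k|q_k-\mathbf 1_{B_k}|$ satisfies $[h]\le a$, so it is finite almost everywhere. Hence $q_k\to1$ almost everywhere on $E$, and (c) gives $|f(it)|=1$ almost everywhere on $E$. Almost everywhere off $E$, (b) gives $|f(it)|\le a+h(t)$. Since $[a+h]\le2a\le\varepsilon$, the proof is complete. ∎

*Proof of Theorem 1(i).* Apply Theorem 2 with $\varepsilon<1/2$ and
$$E=\bigcup_{j\ge3,\ j\text{ odd}}\{t:(j-1)!\le|t|\le j!\}.$$
Let $T=j!$ with $j\ge3$. The interval $(T/j,T)$ lies in $E$ when $j$ is odd and is disjoint from $E$ when $j$ is even. Therefore
$$\frac1T\int_0^T|f(it)|^2\,dt\ \ \begin{cases}\ \ge 1-1/j,& j\text{ odd},\\[2pt] \ \le 2\varepsilon+1/j,& j\text{ even}.\end{cases}$$
The upper limit as $T\to\infty$ is $1$, and the lower limit is at most $2\varepsilon<1$. ∎

## 5. Two complements

### Two primes suffice

The examples in [10] involve only the integers $2^\alpha3^\beta$, and ours can be chosen in the same way. Since $\log2/\log3$ is irrational, the number $r$ in the Lemma can be taken of the form $2^\alpha3^\beta$ with $\alpha,\beta\in\mathbb Z$. Each $m_k$ in (3) can then be replaced by a sufficiently large power of $6$. So Theorem 2 holds with a Dirichlet series supported on the integers $2^\alpha3^\beta$. It contains both parts of Theorem 1, part (ii) being the case $E=\mathbb R$.

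### A question of Brevig, Kouroupis and Perfekt

Let $f\in\mathscr H^\infty$ be nonconstant and map $\mathbb C_+$ into the unit disc $\mathbb D$. For $\xi\in\mathbb D$ put
$$N_f(\xi,T)=\frac\pi T\sum_{\substack{s\in\mathbb C_+,\ |\operatorname{Im}s|<T\\ f(s)=\xi}}\operatorname{Re}s,$$
counting multiplicities. For each $0<\delta<1$, [5, Theorem 1.7] gives an $f$ such that $\lim_{T\to\infty}N_f(\xi,T)$ fails to exist for quasi-every $\xi$ with $\delta<|\xi|<1$. Here *quasi-every* means outside a set of logarithmic capacity zero. The authors ask for a version with $\delta=0$.

**Corollary.** *For the function $f$ in the proof of Theorem 1(i), the limit $\lim_{T\to\infty}N_f(\xi,T)$ fails to exist for quasi-every $\xi\in\mathbb D$.*

*Proof.* Since $f$ is nonconstant, it maps $\mathbb C_+$ into $\mathbb D$, and $f_\xi=(\xi-f)/(1-\bar\xi f)$ is a nonzero element of the Banach algebra $\mathscr H^\infty$. Put
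$$I_\xi(T)=\frac1{2T}\int_{-T}^T\log|f_\xi(it)|\,dt.$$
We use two results from [5].

- By [5, Theorem 1.5], for quasi-every $\xi\in\mathbb D$ the difference $N_f(\xi,T)-I_\xi(T)$ has a finite limit as $T\to\infty$.
- By [5, Corollary 3.7], which applies to every nonzero element of $\mathscr H^\infty$, the quantity $C_\xi=\sup_{\tau\in\mathbb R}\int_\tau^{\tau+1}\bigl|\log|f_\xi(it)|\bigr|\,dt$ is finite.

It therefore suffices to show that $I_\xi(T)$ has no limit. Let $T=j!$ with $j\ge3$. If $j$ is odd, then $|f_\xi(it)|=1$ for almost every $t$ with $T/j\le|t|\le T$. Hence $|I_\xi(T)|\le C_\xi/j$, which tends to $0$.

For even $j$ we use the inequality
$$\log|f_\xi|\le-\tfrac12\bigl(1-|f_\xi|^2\bigr)=-\frac{(1-|\xi|^2)(1-|f|^2)}{2|1-\bar\xi f|^2}\le-\tfrac18(1-|\xi|^2)(1-|f|^2).$$
The average of $|f(it)|^2$ over $[-T,T]$ is then at most $\varepsilon+1/j$, so
$$I_\xi(T)\le-\tfrac18(1-|\xi|^2)(1-\varepsilon-1/j).$$
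The right side has a negative limit. Hence $I_\xi(T)$ does not converge. ∎
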